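# Complex scalar dark matter with an effective Higgs portal beyond two-body semi-annihilation and kinetic equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dimension-5 operator $\Phi^3H^\dagger H$ allows $\mathcal Z_3$ complex scalar dark matter (DM) to freeze out by semi-annihilation while evading direct detection. Its existing analysis, in radiation domination and during reheating, relies on the reaction $\Phi\Phi\to\Phi^*h$ and on kinetic equilibrium. We remove both restrictions. The inclusive cross section contains a mass-independent term that dominates above 2.7 TeV and survives electroweak symmetry restoration. For a unit Wilson coefficient and decoupling at $m_\Phi/T\ge10$, it extends the viable range during reheating to about 150 TeV, ten times the reach of the two-body rate. We then solve the coupled equations for the DM density and temperature in the limit of a large freeze-out logarithm, keeping inverse reactions and an arbitrary elastic coupling. In this limit, self-heating raises the abundance of the heavy relic by at most a factor 1.34 in radiation domination and 1.60 during reheating. The factors tend to 1.73 and 2.63 when the two-body channel dominates. These bounds are optimal.

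## 1 Introduction

A scalar singlet coupled to the Higgs doublet is one of the simplest DM candidates [1]. One coupling fixes both its annihilation and its scattering on nuclei, so the LZ results [2] constrain it severely. For complex scalar dark matter (CSDM) with a $\mathcal Z_3$ symmetry, semi-annihilation [3, 4] weakens this link, although vacuum stability and unitarity limit the effect in the renormalizable model [5].

Mitra, Pradhan and Saha [6] added the operator $\Phi^3H^\dagger H$ and showed numerically that freeze-out during reheating enlarges the viable parameter space. Their calculation uses the semi-annihilation $\Phi\Phi\to\Phi^*h$, whose amplitude is proportional to the Higgs vacuum expectation value. It therefore misses the leading process for heavy DM, which decouples above the electroweak crossover. It also sets the DM temperature equal to that of the Standard Model (SM) bath, although the operator produces no elastic scattering at tree level.

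Both issues have been noticed before. Cai and Spray [7] estimated that three-body final states of this operator take over near $m_\Phi\sim4\pi v$, and concentrated on the two-body regime. Kamada et al. [8, 9] showed that semi-annihilation heats the DM and stimulates the inverse reaction (see also [10]). They found numerically a change of about 30% in the yield in radiation domination. Their analytic solution holds after the inverse reaction has stopped, and takes the freeze-out temperature from the numerical one. In the renormalizable model the effect is a few per cent [5]. The usual semi-analytic solutions [3, 11] assume kinetic equilibrium.

In this work we compute the inclusive rate and obtain, in closed form, the heavy branch of solutions that it opens through entropy dilution [12, 13]. We then solve the freeze-out without kinetic equilibrium at leading order in the freeze-out logarithm. To our knowledge, this is the first analytic solution for self-heating DM that retains the inverse reaction.

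Section 2 introduces the model and the inclusive rate. Section 3 treats the relic density, with and without kinetic equilibrium, and the experimental constraints. Section 4 concludes.

## 2 The Model

The field $\Phi$ is an SM singlet with $\Phi\to e^{2\pi i/3}\Phi$. In the notation of [6],

$$
\mathcal L\supset|\partial\Phi|^2-\mu_\Phi^2|\Phi|^2-\lambda_\Phi|\Phi|^4-\lambda_{\Phi H}|\Phi|^2H^\dagger H-\Big(\frac{\mu_3}{2}+c\,H^\dagger H\Big)(\Phi^3+\Phi^{*3}),\qquad c=\frac{\lambda'_{\Phi H}}{\Lambda_{\rm NP}} .
\tag{2.1}
$$

We write $m=m_\Phi$ and $x=m/T$, and consider $m\gg m_h$. We study the regime in which $c$ sets the abundance, so $\mu_3$ and the dimension-5 self-coupling are taken to be negligible. As in [6], validity of the effective theory requires $\Lambda_{\rm NP}>2m$ and $\Lambda_{\rm NP}>T_{\max}$, where $T_{\max}$ is the highest bath temperature.

At order $c^2$, the rate of $\Phi\Phi\to\Phi^*X$, summed over SM states $X$, is determined by the Wightman function of $O=H^\dagger H=\frac12\sum_{a=1}^4\varphi_a^2$. The SM receives an energy of at least $3m/4$ in the centre-of-mass frame. This is large compared with $T$ and $m_h$, so the operator product expansion applies [14, 15]. At leading order in the SM couplings,

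$$
O(z)O(0)=2D(z)^2+D(z):\!\varphi_a(z)\varphi_a(0)\!:+:\!O(z)O(0)\!: ,
\tag{2.2}
$$

where $D$ is the massless Wightman function. The last term carries no hard momentum. The transforms of $D$ and $D^2$ at $q^0>0$ are $2\pi\delta(q^2)$ and $\Theta(q^2)/8\pi$. The transform of eq. (2.2) is therefore $2\pi\rho(q^2)$, with

$$
\rho(q^2)=\frac{\Theta(q^2)}{8\pi^2}+\chi\,\delta(q^2),\qquad\chi=2\langle H^\dagger H\rangle_T .
\tag{2.3}
$$

At zero temperature $\chi=v^2$, with $v=246$ GeV. Above the crossover at $T_c\simeq160$ GeV [16], the free-gas value is $\chi=T^2/3$.

The vertex factor is $6c$. With $\hat s=s/m^2$ and the Källén function $\lambda$,

$$
\begin{aligned}
4E_1E_2\,\sigma v&=36c^2\int dq^2\,\rho(q^2)\frac{\lambda^{1/2}(s,m^2,q^2)}{8\pi s}\\
&=36c^2\left[\frac{m^2}{128\pi^3}\Big(\hat s-\frac1{\hat s}-2\ln\hat s\Big)+\frac{\chi}{8\pi}\Big(1-\frac1{\hat s}\Big)\right].
\end{aligned}
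\tag{2.4}
$$

At threshold this becomes

$$
\sigma v=\sigma_0\Big(1+\frac{m_*^2}{m^2}\frac{\chi}{v^2}\Big),\qquad
\sigma_0=\frac{9(15-16\ln2)}{512\pi^3}c^2=2.22\times10^{-3}c^2,
\tag{2.5}
$$

where $m_*^2=48\pi^2v^2/(15-16\ln2)$, so that $m_*=2.71$ TeV.

The term proportional to $\chi$ is the two-body rate used in [6]. The constant term describes $\Phi\Phi\to\Phi^*HH^\dagger$. It is 14 times the zero-temperature two-body rate at $m=10$ TeV, and 3000 times that rate at 150 TeV. Thermal averaging multiplies it by $1+0.45/x+\dots$, and above the crossover the condensate adds about $40\sigma_0/x^2$.

We also need the mean kinetic energy $\epsilon_0m$ of the outgoing $\Phi^*$ at threshold. Its Lorentz factor obeys $q^2=m^2(5-4\gamma)$. In the continuum it is distributed as $\sqrt{\gamma^2-1}$ on $1\le\gamma\le5/4$. Hence

$$
\epsilon_0=\frac{9}{2(15-16\ln2)}-1=0.151\quad\text{(three-body)},\qquad\epsilon_0=\frac14\quad\text{(two-body)}.
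\tag{2.6}
$$

For the full density (2.3), $\epsilon_0$ is the mean of these values weighted by the two terms of eq. (2.5). In particular, $\epsilon_0<1/4$.

## 3 Dark Matter Phenomenology

In both epochs of interest, the Hubble rate and scale factor follow power laws,

$$
\mathcal H=\mathcal H_1x^{-j},\qquad a\propto x^{1/\alpha},\qquad\nu\equiv\frac3\alpha-j .
\tag{3.1}
$$

During reheating by a pressureless inflaton of width $\Gamma_\phi\ll\mathcal H$, the radiation density is $\rho_r=\frac25(\Gamma_\phi/\mathcal H)\rho_\phi$ [12, 17]. With $M=2.435\times10^{18}$ GeV and $g=106.75$,

$$
\begin{aligned}
\text{radiation domination:}&\quad(\alpha,j,\nu)=(1,2,1),&\mathcal H_1&=\pi\sqrt{g/90}\;m^2/M,\\
\text{reheating:}&\quad(\alpha,j,\nu)=(3/8,4,4),&\mathcal H_1&=\pi^2g\,m^4/(36\Gamma_\phi M^2).
\end{aligned}
\tag{3.2}
$$

Let $n$ be the total density of $\Phi$ and $\Phi^*$, with no asymmetry. In kinetic equilibrium,

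$$
\dot n+3\mathcal Hn=-b\,n(n-n_{\rm eq})-b_a(n^2-n_{\rm eq}^2),\qquad n_{\rm eq}=\frac{m^3K_2(x)}{\pi^2x}.
\tag{3.3}
$$

Here $b=\langle\sigma v\rangle/4$, and $b_a=\lambda_{\Phi H}^2/(32\pi m^2)$ describes portal annihilation. The observed $\Omega h^2=0.120$ [18] requires a final yield $Y=n/s$ with $mY=4.37\times10^{-10}$ GeV.

### 3.1 Relic density and Direct detection

We first take $b$ constant and $b_a=0$, and estimate the corrections afterwards. For $N=na^3$, eq. (3.3) is linear in $1/N$. Define

$$
\tau(t)=\int_t^\infty\frac{b\,dt'}{a^3}\propto x^{-\nu},\qquad
\theta(t)=\int_t^\infty b\,n_{\rm eq}\,dt'=\frac{b\,m^3J_j(x)}{\alpha\pi^2\mathcal H_1},
\tag{3.4}
$$

where $J_j(x)=\int_x^\infty z^{j-2}K_2(z)\,dz$. Integrating from a time $t_i$, and then by parts, gives

$$
\frac1{N_\infty}-\frac{e^{-\theta_i}}{N_i}=\int_0^{\tau_i}e^{-\theta}d\tau=\int_0^\infty e^{-\theta}\,\tau\big(\min\{\theta,\theta_i\}\big)\,d\theta .
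\tag{3.5}
$$

We define freeze-out by $\theta(x_f)=1$. We start at $x_i=6.5$, after which $N_{\rm eq}$ decreases in both epochs.

Since $d\tau/d\theta=1/N_{\rm eq}$, the function $\tau(\theta)$ is concave. Jensen's inequality then bounds eq. (3.5) above by $\tau_f$. For a lower bound, consider

$$
p=\frac{d\ln\tau}{d\ln\theta}=\nu\int_1^\infty\zeta^{j-2}\frac{K_2(x\zeta)}{K_2(x)}\,d\zeta .
\tag{3.6}
$$

This decreases with $x$, because $-d\ln K_2/d\ln x=2+xK_1/K_2$ increases. Thus $\ln\tau$ is convex in $\ln\theta$, and $\tau\ge\tau_f\theta^{p_f}$. Concavity gives $p_f\le1$, so eq. (3.5) is at least $\tau_f[\Gamma(1+p_f)-e^{-\theta_i}]$.

For $x_f\ge10$ one has $\theta_i\ge20$, and the terms in $e^{-\theta_i}$ are negligible for the initial densities found below. As $\Gamma(1+p)>0.885$,

$$
N_\infty=\xi/\tau_f,\qquad1\le\xi\le1.13 .
\tag{3.7}
$$

**Radiation domination.** Equation (3.7) gives

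$$
Y=\frac{45\,\xi\,x_f}{2\pi\sqrt{90g}\;b\,mM}.
\tag{3.8}
$$

For TeV masses, $x_f\simeq24$–$26$ and $\xi<1.03$, so the relic density requires $b\simeq1.8\times10^{-9}\,{\rm GeV}^{-2}$. For $\lambda'_{\Phi H}=1$, eq. (2.5) and $\Lambda_{\rm NP}>2m$ imply $m\lesssim0.9$ TeV.

Freeze-out above the crossover corresponds to $m\gtrsim4$ TeV. It needs $\Lambda_{\rm NP}/\lambda'_{\Phi H}\simeq0.56$ TeV, almost independently of the mass. This forces $\lambda'_{\Phi H}\gtrsim14$, which exceeds $4\pi$.

**Reheating.** Here $\rho_\phi a^3$ is constant during freeze-out, and $\tau=2bM^2\mathcal H/(\rho_\phi a^3)$. The final entropy produced by the decay is [17]

$$
sa^3=1.83\,g^{1/4}\frac{\rho_\phi a^3}{(m_{\rm pl}\Gamma_\phi)^{1/2}},\qquad m_{\rm pl}=\sqrt{8\pi}\,M .
\tag{3.9}
$$

The condition $\theta(x_f)=1$ reads $\mathcal H_1=8bm^3J_4(x_f)/(3\pi^2)$. Together with eqs. (3.2) and (3.7), it gives

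$$
\Gamma_\phi=\frac{\pi^4g\,m}{96M^2b\,J_4(x_f)},\qquad
Y=\frac{7.33\,\xi\,x_f^4}{J_4(x_f)^{3/2}\,(b\,mM)^{5/2}},
\tag{3.10}
$$

where

$$
J_4(x)=\sqrt{\frac\pi2}\,x^{3/2}e^{-x}\Big(1+\frac{27}{8x}+\frac{321}{128x^2}+\dots\Big).
$$

For $m\gtrsim5$ TeV we insert $b=\sigma_0/4$ and $\xi=1.06$. The observed abundance is obtained for

$$
\boxed{\;\frac{\Lambda_{\rm NP}}{\lambda'_{\Phi H}}=135\ {\rm TeV}\,\Big(\frac m{10\ {\rm TeV}}\Big)^{3/10}\Big(\frac{10}{x_f}\Big)^{4/5}\Big(\frac{J_4(x_f)}{2.45\times10^{-3}}\Big)^{3/10}.}
\tag{3.11}
$$

The right-hand side decreases with $x_f$. Each point on this branch therefore has a unique $x_f$ and $\Gamma_\phi$. A solution with $x_f\ge10$ and $\Lambda_{\rm NP}>2m$ exists up to

$$
m_{\max}\simeq150\ {\rm TeV}\times(\lambda'_{\Phi H})^{10/7}.
\tag{3.12}
$$

For $\lambda'_{\Phi H}=1$, the same conditions applied to the two-body rate give 14 TeV, even if $v$ is kept at its zero-temperature value above the crossover.

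The range of $\xi$ changes eq. (3.11) by about 1%. The positive corrections to $b$ given in section 2 are more important. We estimate that they raise $\Lambda_{\rm NP}$ by up to 20% and $m_{\max}$ by up to 30%.

Table 1 lists four benchmark points. All have $\Gamma_\phi/\mathcal H(x_f)<10^{-4}$, which justifies eq. (3.1).

| | $m$ [TeV] | $x_f$ | $\Lambda_{\rm NP}$ [TeV] | $\Gamma_\phi$ [GeV] | $T_{\rm rh}$ [GeV] | $\sigma^{\rm SI}_{\Phi N}$ [cm²] | $\sigma v$ today [cm³/s] |
|---|---|---|---|---|---|---|---|
| A | 10 | 15 | 25 | $7.8\times10^{-15}$ | 74 | $2\times10^{-50}$ | $4\times10^{-29}$ |
| B | 10 | 10 | 135 | $2.5\times10^{-15}$ | 42 | $8\times10^{-52}$ | $1.5\times10^{-30}$ |
| C | 50 | 12 | 111 | $4.9\times10^{-14}$ | 190 | $1\times10^{-51}$ | $2\times10^{-30}$ |
| D | 150 | 10 | 305 | $1.9\times10^{-13}$ | 370 | $1.5\times10^{-52}$ | $3\times10^{-31}$ |

**Table 1.** Points evaluated from eqs. (3.10) and (3.11), with $\lambda'_{\Phi H}=\lambda_\Phi=1$ and $\lambda_{\Phi H}=0.04\,cm$. The reheating temperature is defined by $\Gamma_\phi=\pi\sqrt{g/90}\,T_{\rm rh}^2/M$.

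The portal coupling in table 1 gives $b_a/b=0.03$. In eq. (3.3) it replaces $b$ by $b+b_a(1+n_{\rm eq}/n)$, a change of 3–6% during freeze-out.

This coupling also supplies the initial population. While $N<N_{\rm eq}/2$, one has $\dot N\ge\frac34b_an_{\rm eq}N_{\rm eq}$. Between $x=6$ and $6.5$, $N_{\rm eq}$ is nearly constant and $\theta$ falls by at least 10. Hence $N_i\gtrsim0.2N_{\rm eq}$ even if no DM was present before, and any $T_{\max}$ between $m$ and $\Lambda_{\rm NP}$ suffices.

Elastic scattering on the four Higgs components has $d\sigma/dt=\lambda_{\Phi H}^2/(64\pi m^2k^2)$ at bath momentum $k$. Its momentum diffusion coefficient determines the relaxation rate $\gamma_{\rm el}$:

$$
6mT\gamma_{\rm el}=\frac{\lambda_{\Phi H}^2}{4\pi^3m^2}\int dk\,k^4n_B(1+n_B),\qquad
\gamma_{\rm el}=\frac{\pi\lambda_{\Phi H}^2T^4}{90m^3},
\tag{3.13}
$$

where $n_B$ is the Bose distribution. For the benchmarks, $\gamma_{\rm el}/\mathcal H=0.37/J_4(x_f)\ge150$.

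Each net reaction deposits a heat $\epsilon m$ with $\epsilon\lesssim1/4$. Balancing this against elastic cooling, we estimate a relative change $\alpha x_f^3\epsilon^2\mathcal H/(3\gamma_{\rm el})\lesssim5\%$ in the inverse rate. Kinetic equilibrium is thus a consistent approximation at these points.

The nucleon cross section, with $f_N=0.30$, is

$$
\sigma^{\rm SI}_{\Phi N}=\frac{\lambda_{\Phi H}^2f_N^2m_N^4}{4\pi m_h^4m^2}.
\tag{3.14}
$$

All four points lie about two or more orders of magnitude below the strongest LZ limit at any mass [2].

### 3.2 Relic density beyond kinetic equilibrium

For smaller portal couplings, elastic scattering fails. At $\lambda_{\Phi H}=10^{-3}$, a reference value in [6], point D has $\gamma_{\rm el}/\mathcal H\simeq0.4$.

We therefore use the two-temperature description of [8, 9]. It assumes that self-scattering keeps the DM distribution Maxwellian, at a temperature $T_\Phi=m/x_\Phi$. For $\lambda_\Phi=1$, self-scattering is at least a few hundred times faster than semi-annihilation at our benchmarks. We use Boltzmann statistics, set $b_a=0$, and keep $\chi\ge0$ constant in eq. (2.3). Energies in this subsection are in units of $m$.

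Let $b_\infty$ be the threshold value of $b$, and introduce

$$
L=\ln\frac{b_\infty m^3}{\mathcal H_1},\qquad u=\frac xL,\qquad y=\frac{x_\Phi}L,\qquad\frac{\gamma_{\rm el}}{\mathcal H}=L\,\kappa(u).
\tag{3.15}
$$

The function $\kappa\ge0$ may be any bounded continuous function. Equation (3.13) gives a constant during reheating and $\kappa\propto u^{-2}$ in radiation domination.

Let $F$ and $G$ be the forward and inverse reaction rates, per particle and per unit $u$. We normalize $N$ so that

$$
F=\frac{b(x_\Phi)}{b_\infty}\,\nu u^{-\nu-1}N .
\tag{3.16}
$$

A forward reaction gives the bath a mean energy $\omega_f$, and an inverse reaction takes a mean energy $\omega_r$ from it. Put $\epsilon_{f,r}=1-\omega_{f,r}$. Let $\mathcal K$ be the mean DM kinetic energy, and $\mathcal K_T$ its value at $T_\Phi=T$. With a prime denoting $d/du$, number and energy balance give

$$
\begin{aligned}
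N'&=-(F-G)N,\\
\mathcal K'&=F(\epsilon_f+\mathcal K)-G(\epsilon_r+\mathcal K)-\frac3{\alpha ux_\Phi}-C,\qquad
C=\frac{2L\kappa}{\alpha u}(\mathcal K-\mathcal K_T).
\end{aligned}
\tag{3.17}
$$

The system starts in equilibrium at a fixed $u_0\in(0,1)$.

**Result.** *As $L\to\infty$, the ratio of the relic abundance to its kinetic-equilibrium value tends to $1/V(\infty)$, where $V(1)=0$ and*

$$
V'=\min\left\{\frac\nu{u^{\nu+1}},\ \frac\nu{u^{\nu+1}}\Big(1-\frac{\epsilon_0}{Q_*}\Big)+\frac{C_*}{Q_*}V\right\},
\tag{3.18}
$$

$$
Q_*=\frac{6u-5}{6u-2},\qquad C_*=\frac{3\kappa(3u+1)(u-1)}{\alpha u^2}.
$$

*Consequently, for every elastic rate,*

$$
\boxed{\;1\le\lim_{L\to\infty}\frac\Omega{\Omega_{\rm KE}}\le\frac1{1-\epsilon_0I_\nu},\qquad I_\nu=1+3\nu\int_0^1\frac{z^\nu\,dz}{6-5z}.}
\tag{3.19}
$$

*The upper bound is attained at $\kappa=0$, and the lower bound is approached as $\kappa\to\infty$.*

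Physically, forward reactions heat the gas until its fastest particles can be reconverted by soft bath quanta. Each reconversion removes the kinetic energy $Q_*$, whereas each forward reaction supplies $\epsilon_0$. Without elastic cooling, a fraction $\epsilon_0/Q_*$ of the reactions is therefore undone. We now derive the result.

**The rates.** Since $s\le4E_1E_2$, eq. (2.4) shows that $b(x_\Phi)/b_\infty$ is bounded at all temperatures. The bath receives at least $3/4$ in the centre-of-mass frame, and the emission is isotropic there, so $\epsilon_f\le1/4$. For $y$ bounded away from zero, $b\to b_\infty$, $\epsilon_f\to\epsilon_0$ and $\mathcal K\simeq3/(2Ly)$.

By detailed balance, a particle of momentum $k$ and energy $\cosh\eta$ is reconverted at the rate

$$
R(\eta)=\frac{9c^2}{\cosh\eta}\int_{\omega>0}\frac{d^4q}{(2\pi)^3}\,\rho(q^2)\,e^{-x\omega}\,\frac{\Theta(s-4)}{8\pi}\sqrt{1-\frac4s},
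\tag{3.20}
$$

where $\omega=q^0$ and $s=(k+q)^2$. Because $|\mathbf q|\le\omega$, the threshold can be reached when

$$
(\cosh\eta+\omega)^2-\max\{0,\sinh\eta-\omega\}^2\ge4 .
$$

The smallest allowed $\omega$ is therefore

$$
w(\eta)=\begin{cases}2-\cosh\eta,&e^\eta\le2,\\[2pt]\frac32e^{-\eta},&e^\eta\ge2.\end{cases}
\tag{3.21}
$$

We have $G=\langle R\rangle_{T_\Phi}/(\alpha u\mathcal H)$. The integration measure is positive and grows polynomially in the momenta. Laplace's method then gives $G=e^{L[1-S+o(1)]}$, with

$$
S(u,y)=\min_\eta\big[y(\cosh\eta-1)+uw(\eta)\big]=
\begin{cases}\sqrt{y^2+3uy}-y,&y\le u,\\[2pt]u,&y\ge u.\end{cases}
\tag{3.22}
$$

The same estimate holds for $G\omega_r$. It is uniform for $u$ in a compact interval and $y\ge y_0>0$. Uniformity at large $y$ follows from $w\ge2-\cosh\eta$ and the concentration of the DM at $\eta=0$.

For $y<u$, the minimum is unique and lies at $e^\eta=\sqrt{1+3u/y}$. Uniformly on compact subsets of this region,

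$$
\epsilon_r\to1-\frac3{2\sqrt{1+3u/y}}>\frac14 .
\tag{3.23}
$$

For any function $Q(u)$, eq. (3.17) implies the exact identity

$$
\big[N(\mathcal K+Q)\big]'=N\Big[-F(Q-\epsilon_f)+G(Q-\epsilon_r)+Q'-\frac3{\alpha ux_\Phi}-C\Big].
\tag{3.24}
$$

We apply it with three choices of $Q$. Fix $U>2$. Constants $c_i$ below are positive and independent of $L$.

**Bounds on the density and temperature.** Choose a constant $Q\in(\epsilon_0,1/4)$ and put $W=N(\mathcal K+Q)$. Choose $y_0<u_0/2$ such that $S(U,y_0)<u_0/2$, and let $0<\delta<u_0/8$.

While $y\ge y_0$, the elastic term $C$ is bounded. The inverse term in eq. (3.24) is negative for $y\le u-\delta/2$, by eq. (3.23). For larger $y$ it is bounded by eq. (3.22). Hence, for large $L$,

$$
W'\le-c_1W^2+\big(c_2+e^{L(1-u+\delta)}\big)W .
\tag{3.25}
$$

Initially $W=e^{L[1-u_0+o(1)]}$, so $W\le e^{L(1-u_0+2\delta)}$.

At $y=y_0$, this bound makes $G$ exponentially larger than $F$, and so $\mathcal K'<0$. The boundary $y=y_0$ cannot be crossed, and eq. (3.25) holds on all of $[u_0,U]$. For $u>1+\delta$ it gives

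$$
W\le\frac{c_2+1}{c_1}+\frac1{c_1(u-1-\delta)} .
$$

Thus $N$ is bounded, uniformly in $L$, on every interval $[u_1,U]$ with $u_1>1$.

**The onset of freeze-out.** The function $V_L=1/N$ satisfies

$$
V_L'=\frac b{b_\infty}\,\nu u^{-\nu-1}-GV_L .
\tag{3.26}
$$

Since $S\le u$, the rate $G$ is exponentially large for $u\le1-\delta$, and $V_L(1-\delta)\to0$. Dropping the last term at later times and letting $\delta\to0$ gives

$$
V_L(u)\le1-u^{-\nu}+o(1),\qquad1\le u\le U .
\tag{3.27}
$$

On $[u_1,U]$, the density $N$ is now bounded both above and away from zero. It follows that $\int G\,du=\int F\,du+\Delta\ln N$ is bounded there.

In kinetic equilibrium, $y=u$ and $G$ is exponentially small for $u>1$. Equation (3.27) is then an equality, and $1/N_\infty\to1$.

**The limiting equation.** For $u>1$, the equation $S=1$ has the unique solution

$$
y_*(u)=\frac1{3u-2}.
\tag{3.28}
$$

On this curve $\sqrt{1+3u/y_*}=3u-1$, so $\epsilon_r\to Q_*$ and $C\to C_*$. For small fixed $\delta$, there are three regions.

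- For $y\le y_*-\delta$, $G$ is exponentially large while $F$ is bounded. The gas cools out of this region in an exponentially short interval. It cannot return, because the boundary value of $\mathcal K$ moves only at a rate $O(1/L)$.
- For $y\ge y_*+\delta$, both $G$ and $G\omega_r$ are exponentially small.
- In the strip between them, $\epsilon_r=Q_*+O(\delta)+o(1)$ and $C=C_*+O(\delta)+o(1)$.

Applying the first observation from a time before $u_1$ gives $y\ge y_*-\delta$ on $[u_1,U]$. Since $\int G\,du$ is bounded and $\delta$ is arbitrary, $\int G\,|Q_*-\epsilon_r|\,du\to0$.

Now set $Z=Q_*/[N(\mathcal K+Q_*)]=V_L[1+O(1/L)]$. Equation (3.24) with $Q=Q_*$ gives

$$
Z'=\frac\nu{u^{\nu+1}}\Big(1-\frac{\epsilon_0}{Q_*}\Big)+\frac C{Q_*}Z+r_L,\qquad\int_{u_1}^U|r_L|\,du\to0 .
\tag{3.29}
$$

The terms other than $r_L$ are bounded. Every sequence of $V_L$ therefore has a uniformly convergent subsequence with a Lipschitz limit $V$.

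Equation (3.26) bounds $V'$ by the first entry of eq. (3.18). Equation (3.29), together with $C\le C_*+O(\delta)+o(1)$, bounds it by the second.

For the reverse inequality, replace $\mathcal K$ in $Z$ by $\max\{\mathcal K,\mathcal K_\delta\}$, where $\mathcal K_\delta(u)$ is its value at $y=y_*+\delta$. This does not change the limit $V$. For $y>y_*+\delta$, the modified $Z'$ equals the first entry of eq. (3.18) up to $o(1)$. Within the strip it equals the second entry, up to an error whose integrated magnitude is $O(\delta)+o(1)$. Hence $V'$ is at least the smaller entry.

This proves eq. (3.18) on $(1,U]$, and eq. (3.27) gives $V(1^+)=0$. The right-hand side is Lipschitz in $V$, so the solution is unique and the whole family converges.

**Late times.** For $u>U$, take $Q=1/2$ in eq. (3.24). The forward term is negative, since $\epsilon_f\le1/4$.

The inverse term is $G(\omega_r-1/2)$, to which only events with $\omega>1/2$ contribute positively. By eq. (3.20), their contribution is at most a polynomial in $L$ and $u$ times $e^{L(1-u/2)}$, for any $T_\Phi$. Its integral over $u>U>2$ vanishes as $L\to\infty$. Finally, $\mathcal K_T\le3/x$ gives $-C\le c_3/u^2$, with $c_3$ independent of $U$.

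Combining these bounds with eq. (3.26), we obtain

$$
V_L(U)\big[1-O(1/U)-o(1)\big]\le V_L(u)\le V_L(U)+O(U^{-\nu}),\qquad u>U .
\tag{3.30}
$$

Taking $L\to\infty$ and then $U\to\infty$ proves that $\Omega/\Omega_{\rm KE}\to1/V(\infty)$.

Because $C_*\ge0$, eq. (3.18) places $V'$ between $\nu u^{-\nu-1}(1-\epsilon_0/Q_*)$ and $\nu u^{-\nu-1}$. Integrating, with $1/Q_*=1+3/(6u-5)$ and $z=1/u$, gives eq. (3.19). At $\kappa=0$ the first of these expressions is exact. As $\kappa\to\infty$, the second applies on every compact subset of $u>1$. Both bounds are therefore optimal, which completes the derivation.

**Size of the effect.** The integrals are elementary: $I_1=(10+18\ln6)/25=1.690$ and $I_4=2.482$. Table 2 gives the resulting enhancements.

| Dominant final state | Radiation domination | Reheating |
|---|---|---|
| Three-body, $\epsilon_0=0.151$ | 1.34 | 1.60 |
| Two-body, $\epsilon_0\to1/4$ | 1.73 | 2.63 |

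**Table 2.** The largest value of $\Omega/\Omega_{\rm KE}$ in the limit $L\to\infty$.

At this order, the heavy branch survives as $\lambda_{\Phi H}\to0$. At fixed $m$ and $\Gamma_\phi$, the required $\Lambda_{\rm NP}/\lambda'_{\Phi H}$ decreases by at most a factor $\sqrt{1.60}=1.26$.

We have not bounded the corrections at finite $L$, and they can be sizeable. The benchmarks have $L\simeq7$–$12$, and the two-body limit of 73% in radiation domination should be compared with the 30% found at $x_f\sim20$ in [8]. Table 1 does not rely on this limit.

### 3.3 Indirect detection and Collider search

Today the cross section is given by eq. (2.5) with $\chi=v^2$. By Goldstone equivalence, its three-body part consists of $\Phi^*W^+W^-$, $\Phi^*ZZ$ and $\Phi^*hh$ in the ratio $2:1:1$. The boson pair carries a mean energy $0.849\,m$, and its invariant mass is distributed as

$$
\frac{d(\sigma v)}{dq^2}=\frac{9c^2}{256\pi^3m^4}\sqrt{(m^2-q^2)(9m^2-q^2)},\qquad0<q^2<m^2 .
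\tag{3.31}
$$

Above 2.7 TeV, a gamma-ray analysis based on $\Phi^*h$ alone omits most of the reactions. The benchmarks are nevertheless allowed. Their cross sections are more than three orders of magnitude below the radiation-era thermal value, $4b\simeq8\times10^{-26}\,{\rm cm^3/s}$, which is far beyond present sensitivity at these masses.

At colliders, the portal produces two DM particles and the dimension-5 operator produces three. Both thresholds exceed the LHC energy for all four points, and invisible Higgs decays are closed.

## 4 Summary and Conclusion

We have extended the analysis of $\mathcal Z_3$ CSDM with the operator $\Phi^3H^\dagger H$ in two ways.

First, the inclusive semi-annihilation rate tends to the constant $\sigma_0$ at large mass and remains active above the electroweak crossover. During reheating it produces the branch of solutions (3.11), which satisfies current experimental limits and reaches about 150 TeV for a unit Wilson coefficient. This endpoint applies to freeze-out driven by the operator with $x_f\ge10$. Earlier decoupling or a large portal coupling can allow heavier DM.

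Second, within the two-temperature description and at leading order in the freeze-out logarithm, the coupled evolution reduces to the single equation (3.18) for any elastic coupling. It yields the optimal bounds (3.19), which depend only on the mean recoil energy and the expansion law. They show that self-heating has a larger effect during reheating than in radiation domination.

Corrections at finite $L$, departures from a Maxwellian distribution, and the threshold region $m_\Phi\sim m_h$ remain to be treated.

## References

1. J. McDonald, *Gauge singlet scalars as cold dark matter*, Phys. Rev. D 50 (1994) 3637.
2. LZ Collaboration, *Dark matter search results from 4.2 tonne-years of exposure of the LUX-ZEPLIN (LZ) experiment*, arXiv:2410.17036.
3. F. D'Eramo and J. Thaler, *Semi-annihilation of dark matter*, arXiv:1003.5912.
4. G. Bélanger, K. Kannike, A. Pukhov and M. Raidal, *$Z_3$ scalar singlet dark matter*, arXiv:1211.1014.
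5. A. Hektor, A. Hryczuk and K. Kannike, *Improved bounds on $\mathbb Z_3$ singlet dark matter*, arXiv:1901.08074.
6. M. Mitra, D. Pradhan and S. Saha, *Complex scalar dark matter with effective Higgs portals beyond radiation domination*, arXiv:2512.23228.
7. Y. Cai and A. Spray, *A systematic effective operator analysis of semi-annihilating dark matter*, arXiv:1611.09360.
8. A. Kamada, H. J. Kim, H. Kim and T. Sekiguchi, *Self-heating dark matter via semi-annihilation*, arXiv:1707.09238.
9. A. Kamada, H. J. Kim and H. Kim, *Self-heating of strongly interacting massive particles*, arXiv:1805.05648.
10. Y. Cai and A. Spray, *Low-temperature enhancement of semi-annihilation and the AMS-02 positron anomaly*, arXiv:1807.00832.
11. F. D'Eramo, S. Manconi and T. Sassi, *Cosmic-ray signatures of annihilating and semi-annihilating dark matter via one-step cascades*, arXiv:2604.21976.
12. G. F. Giudice, E. W. Kolb and A. Riotto, *Largest temperature of the radiation era and its cosmological implications*, arXiv:hep-ph/0005123.
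13. N. Bernal, P. Konar and S. Show, *Unitarity bound on dark matter in low-temperature reheating scenarios*, arXiv:2311.01587.
14. S. Caron-Huot, *Asymptotics of thermal spectral functions*, arXiv:0903.3958.
15. M. Beneke, F. Dighera and A. Hryczuk, *Finite-temperature modification of heavy particle decay and dark matter annihilation*, arXiv:1607.03910.
16. M. D'Onofrio and K. Rummukainen, *Standard model cross-over on the lattice*, arXiv:1508.07161.
17. R. J. Scherrer and M. S. Turner, *Decaying particles do not "heat up" the Universe*, Phys. Rev. D 31 (1985) 681; E. W. Kolb and M. S. Turner, *The Early Universe*, Addison-Wesley (1990), section 5.3.
18. Planck Collaboration, *Planck 2018 results. VI. Cosmological parameters*, arXiv:1807.06209.
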